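\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Derived brackets over arbitrary rings]{Higher derived brackets in homotopy Lie algebras over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}
\newcommand{\void}{\varnothing}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\Pp}{P^{\perp}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
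\newcommand{\Lie}{\mathit{Lie}}

\begin{document}

\begin{abstract}
Voronov computed the Jacobiators of the higher derived brackets attached to a Lie superalgebra with a projector onto an Abelian subalgebra. We extend his theorem to any $L_\infty$-algebra over any commutative ring and any projector whose kernel is a subalgebra. Our brackets are explicit and have no denominators, but need not be symmetric. If the image of the projector is a projective module, in particular over every field, we show that symmetric brackets obeying Voronov's identity exist exactly when the kernel is a subalgebra, and that they are unique up to isomorphism. This fails for flat modules. In general, symmetry survives up to coherent homotopy: the operad of all derived operations is a resolution of the Lie operad over the integers.
\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords:} Derived bracket, strongly homotopy Lie algebra, homotopy Loday algebra, divided powers, operad}

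\section{Introduction}

Derived brackets, introduced by Koszul and Kosmann-Schwarzbach~\cite{KS}, have become a standard source of the $L_\infty$-algebras of Lada and Stasheff~\cite{LS} through the following theorem of Voronov~\cite{V1}. Let $P$ be a projector in a Lie superalgebra $L$ such that $K=\Ker P$ is a subalgebra and $V=P(L)$ is an Abelian subalgebra. For an odd $\D\in L$, the Jacobiators of the operations $P[\ldots[\D,a_1],\ldots,a_n]$ on $V$ satisfy
\begin{equation}\label{eqvor}
J^n_\D(a_1,\ldots,a_n)=\{a_1,\ldots,a_n\}_{\D^2}.
\end{equation}
Bandiera~\cite{Ba} obtained brackets with this property for any subalgebra $V$, and Bordemann~\cite{Bo} for any complement $V$ of $K$. In both works $L$ is a Lie superalgebra, and the formulas require division by all positive integers.

In this paper we remove these two restrictions. We allow $L$ to be an $L_\infty$-algebra over any commutative ring, with the curvature $F(\D)$ in the role of $\D^2$.

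First we define derived brackets by a one-line recursion and compute their Jacobiators, assuming only that $K$ is a subalgebra (Theorem~\ref{thmmain}). For a Lie superalgebra the result reads, with $\Pp=1-P$,
\begin{gather}
\{a_1,\ldots,a_n\}_\D=P[\Pp[\ldots\Pp[\Pp\D,a_1],\ldots,a_{n-1}],a_n],\label{eqlie}\\
J^n_\D(a_1,\ldots,a_n)=\{a_1,\ldots,a_n\}_{\D^2-(P\D)^2}.\label{eqliejac}
\end{gather}
For an Abelian $V$ this is Voronov's theorem. In general these brackets are not symmetric.

One would like to have, in the same generality, symmetric brackets satisfying~\eqref{eqvor} with no correction. We prove that they exist, and are unique up to isomorphism, if $V$ is projective or the ring contains $\QQ$. The condition on $K$ is then necessary as well as sufficient (Theorem~\ref{thmsym}). Over a field of any characteristic this settles the matter. Over general rings the desired statement is false: it fails for a torsion-free Lie ring of rank three. What remains true is the symmetry up to homotopy that was expected in~\cite[\S6]{V1}. We deduce it by computing the cohomology of the operad of all derived operations (Theorem~\ref{thmoperad}).

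Section~\ref{secsetup} fixes the language. Theorems~\ref{thmmain} and~\ref{thmsym} are proved in Section~\ref{secmain} and illustrated in Section~\ref{secappl}. Section~\ref{secarb} contains the counterexamples and Theorem~\ref{thmoperad}. In Section~\ref{secdiscuss} we compare the results with earlier work.

\medskip
\textit{Terminology and notation.} The ground ring $\kk$ is commutative with a unit. Modules are $\ZZ_2$-graded, a tilde denotes parity, and the sign rule is in force. Symmetric operations are graded symmetric and vanish when two odd arguments coincide. A Lie superalgebra comes with a squaring $x\mapsto x^2$ of odd elements, equal to $\frac12[x,x]$ if $2$ is invertible. Subalgebras and derivations respect the squaring, and it vanishes on Abelian subalgebras.

\section{Setup and preliminaries}\label{secsetup}

Let $A$ range over the unital supercommutative $\kk$-algebras in which odd elements have square zero, and put $W_A=A\otimes W$ for a module $W$. A \emph{point} of $L$ is an odd element of some $L_A$. A \emph{function} on $L$ with values in $W$ assigns to every point $x\in L_A$ an element $f(x)\in W_A$, naturally in $A$. This is the \emph{polynomial version} of the theory. In the \emph{formal version} one admits only points that are combinations of elements of $L$ with nilpotent coefficients, and functions are formal power series. Everything below holds in both versions.

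For a homogeneous $z\in L_A$ define the derivative by
\[
f(x+\tau z)=f(x)+\tau\,\p_zf(x),
\]
where $\tau$ is a new variable of parity $\tilde z+1$ with $\tau^2=0$. Adjoining several variables with zero pairwise products and then specializing them, we see that $\p_zf$ is $A$-linear in $z$ and that
\begin{equation}\label{eqtaylor}
f(x+w)=f(x)+\p_wf(x)
\end{equation}
whenever $w$ is odd and has coefficients in an ideal of square zero.

\begin{de}
An \emph{$L_\infty$-algebra} is a module $L$ with a function $F$, the \emph{curvature}, whose values are even elements of $L_A$ and which satisfies the Bianchi identity
\begin{equation}\label{eqbianchi}
\p_{F(x)}F(x)=0.
\end{equation}
A direct summand $K\subset L$ is a \emph{subalgebra} if $F(y)\in K_A$ for all points $y\in K_A$.
\end{de}

If $\QQ\subset\kk$, this is the usual notion, with a $0$-ary bracket allowed: the brackets of $L$ are the Taylor coefficients of $F$. Over other rings $F$ is part of the structure, as the squaring is for Lie superalgebras.

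\begin{ex}
A Lie superalgebra has $F(x)=x^2$. A differential Lie superalgebra has $F(x)=Dx+x^2$. Both belong to the polynomial version, so every odd element of $L$ is a point.
\end{ex}

Put $d_xz=-(-1)^{\tilde z}\p_zF(x)$. This is an odd $A$-linear operator, equal to $[x,z]$ in a Lie superalgebra. If $y$ is a point of a subalgebra $K$, then $d_y$ preserves $K_A$.

\begin{lem}\label{lemd}
For an odd variable $\tau$ we have $d_{x+\tau F(x)}z=d_xz+\tau\,d_xd_xz$.
\end{lem}
\begin{proof}
Put $\hat x=x+\tau F(x)$, so that~\eqref{eqbianchi} says $F(\hat x)=F(x)$. It suffices to treat the odd element $w=\sigma z$, where $\sigma$ is a new variable of square zero. We have $F(x+w)=F(x)+d_xw$. The Bianchi identity at $x+w$ and~\eqref{eqtaylor} give
\[
F(x)+d_xw=F(\hat x+w+\tau d_xw)=F(x)+d_{\hat x}w-\tau\,d_xd_xw.\qedhere
\]
\end{proof}

We write $\p_F$ for the odd operator $f(x)\mapsto\p_{F(x)}f(x)$. The composite of the substitutions $x\mapsto x+\tau F(x)$ and $x\mapsto x+\sigma F(x)$ is $x\mapsto x+(\tau+\sigma)F(x)$, and $(\tau+\sigma)^2=0$. Hence $\p_F^2=0$.

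Consider now a sequence of odd multilinear operations $\{a_1,\ldots,a_n\}$, $n\ge0$, on a module $V$, not necessarily symmetric. As in~\cite{V1}, the opening brace counts as an odd symbol. For $I\subset\{1,\ldots,n\}$ let $a_I$ be the list of the $a_i$, $i\in I$, in increasing order of indices. The \emph{$n$-th Jacobiator} is given on even arguments by
\begin{equation}\label{eqjac}
J^n(a_1,\ldots,a_n)=\sum_{I\subset\{1,\ldots,n\}}
\bigl\{a_{\{1,\ldots,m\}\setminus I},\{a_I\},a_{m+1},\ldots,a_n\bigr\},
\end{equation}
where $m=\max I$ and $\max\void=0$. For other arguments one inserts the signs given by the sign rule. Since odd scalars are available, it is enough to check multilinear identities on even arguments.

For symmetric operations, \eqref{eqjac} is the Jacobiator of~\cite{V1}. If the $0$-ary operation is zero, the equations $J^n=0$ define \emph{homotopy Loday algebras}, also called sh Leibniz algebras~\cite{AP,U1}, up to a parity shift.

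\section{Main theorems}\label{secmain}

Let $L$ be an $L_\infty$-algebra and $P$ any even projector in $L$. Put $\Pp=1-P$, $K=\Ker P$ and $V=P(L)$.

\begin{de}\label{defder}
The \emph{derived brackets} of a point $\D\in L_A$ are the operations on $V_A$ defined by
\begin{equation}\label{eqder}
\{\void\}_\D=P\D,\qquad
\{a_0,a_1,\ldots,a_n\}_\D=\p_{z}\{a_1,\ldots,a_n\}_\D,
\end{equation}
where $z=d_{\Pp\D}\,a_0$ and the derivative is taken with respect to $\D$.
\end{de}

These operations are odd and multilinear. Those with at least one argument depend on $\D$ only through $\Pp\D$. In a Lie superalgebra they are linear in $\D$, so that $\p_z\{\ldots\}_\D=\{\ldots\}_z$, and we get~\eqref{eqlie}. If $V$ is Abelian, all the projectors $\Pp$ in~\eqref{eqlie} can be omitted.

We shall need the part of the curvature that has degree at most one in $P\D$:
\[
F_P(\D)=F(\Pp\D)+d_{\Pp\D}\,P\D.
\]
It equals $F(\D)$ if $P\D=0$. In a Lie superalgebra, $F_P(\D)=\D^2-(P\D)^2$.

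\begin{thm}\label{thmmain}
The Jacobiators of the derived brackets satisfy
\begin{equation}\label{eqmain}
J^n_\D(a_1,\ldots,a_n)=\p_{F_P(\D)}\{a_1,\ldots,a_n\}_\D
\end{equation}
for all points $\D$ and all $n\ge0$ if and only if $K$ is a subalgebra.
\end{thm}

\begin{proof}
Put $y=\Pp\D$. By~\eqref{eqder}, the term of~\eqref{eqjac} with $I=\void$ is the derivative of $\{a_1,\ldots,a_n\}_\D$ along $d_yP\D$. So~\eqref{eqmain} says that the terms with $I\ne\void$ add up to $\p_{F(y)}\{a_1,\ldots,a_n\}_\D$. For $n=0$ this is the equation $PF(y)=0$, which means that $K$ is a subalgebra.

Assume that it holds and let $n\ge1$. The remaining assertion depends only on $y$, so we take $\D=y$. Let the $a_i$ be even. Adjoin even variables $\e_1,\ldots,\e_n$ with $\e_i^2=0$, and put $\e_I=\prod_{i\in I}\e_i$. Starting from $y_0=y$, define
\begin{equation}\label{eqsteps}
w_i=d_{y_{i-1}}(\e_ia_i),\qquad r_i=Pw_i,\qquad y_i=y_{i-1}+\Pp w_i.
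\end{equation}
All the $y_i$ are points of $K$, and $r_i=\e_i\{a_i\}_{y_{i-1}}$. By~\eqref{eqtaylor} and~\eqref{eqder}, for $I\neq\void$ we have
\[
\{a_I\}_{y_j}=\{a_I\}_{y_{j-1}}+\e_j\{a_j,a_I\}_{y_{j-1}}.
\]
Applying this for $j=i-1,\ldots,1$, we obtain
\begin{equation}\label{eqexp}
r_i=\e_ib_i,\qquad b_i=\sum_{\max I=i}\e_{I\setminus\{i\}}\{a_I\}_y.
\end{equation}
This computation remains valid when $y$ and the $a_i$ involve the $\e_j$.

Adjoin an odd variable $\tau$ and run~\eqref{eqsteps} again with the data $\hat y_0=y+\tau F(y)$ and $\hat a_i=a_i+\tau b_i$. We claim that
\begin{equation}\label{eqclaim}
\hat y_i=y_i+\tau F(y_i),\qquad \hat r_i=r_i.
\end{equation}
Assume the first equality for $i-1$ and write $d=d_{y_{i-1}}$. Since $\e_i\hat a_i=\e_ia_i+\tau r_i$, Lemma~\ref{lemd} gives
\[
\hat w_i=w_i+\tau\,dw_i-\tau\,dr_i=w_i+\tau\,d\Pp w_i.
\]
The last term lies in $K$, because $K$ is a subalgebra. Hence $\hat r_i=r_i$ and
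\[
\hat y_i=y_i+\tau\bigl(F(y_{i-1})+d\Pp w_i\bigr)=y_i+\tau F(y_i),
\]
by~\eqref{eqtaylor}, as $w_i$ is a multiple of $\e_i$. This proves~\eqref{eqclaim}.

By~\eqref{eqexp}, $\hat r_n=\sum_{S\ni n}\e_S\{\hat a_S\}_{\hat y_0}$. Its coefficient of $\tau$ vanishes by~\eqref{eqclaim}, that is,
\[
\sum_{S\ni n}\e_S\,\p_{F(y)}\{a_S\}_y=\sum_{S\ni n}\,\sum_{i\in S}\e_S\,\{a_S\}_y\big|_{a_i\mapsto b_i}.
\]
Take the coefficient of $\e_1\cdots\e_n$. On the left it is $\p_{F(y)}\{a_1,\ldots,a_n\}_y$. On the right, the term of $b_i$ indexed by $I$ contributes exactly when $S$ is the complement of $I\setminus\{i\}$. Thus every $I\neq\void$ occurs once, with $\{a_I\}$ in the place of $a_{\max I}$. These are the terms of~\eqref{eqjac} with $I\ne\void$.
\end{proof}

\begin{cor}\label{corloday}
Let $K$ be a subalgebra. If $P\D=0$ and $F(\D)=0$, the derived brackets make $V$ a homotopy Loday algebra. If $L$ is a Lie superalgebra, then~\eqref{eqliejac} holds for every odd $\D$.
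\end{cor}

We turn to symmetric brackets, and to the identity with $F$ in place of $F_P$.

\begin{de}
A \emph{symmetric system} for $(L,P)$ is a sequence of odd symmetric multilinear operations $\langle a_1,\ldots,a_n\rangle_\D$ on $V$, $n\ge0$, which are functions of $\D$ and satisfy
\begin{equation}\label{eqsystem}
\langle\void\rangle_\D=P\D,\qquad
J^n_\D(a_1,\ldots,a_n)=\p_{F(\D)}\langle a_1,\ldots,a_n\rangle_\D.
\end{equation}
\end{de}

For a Lie superalgebra and a system linear in $\D$, this is~\eqref{eqvor}.

We use generating series. Write a point of $L$ as $x=y+\eta$, where $y=\Pp x$ and $\eta=Px$. Let $\cS$ be the module of series
\[
f(x,\xi)=\sum_{n\ge0}\frac1{n!}\,f_n(x;\xi,\ldots,\xi),
\]
where $\xi$ is a generic even element of $V$ and the $f_n$ are symmetric multilinear operations on $V$ that are functions of $x$. This makes sense if $\QQ\subset\kk$. It also makes sense if $V$ is free with a homogeneous basis $(e_i)$. In that case $\xi=\sum\xi^ie_i$, and $f$ is an arbitrary formal sum of monomials in the $\xi^i$ with $V$-valued functions as coefficients, where the even $\xi^i$ enter through their divided powers $(\xi^i)^{[m]}$. Until further notice we are in one of these two cases.

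Let $\cS^n$ consist of the series of order at least $n$ in $\xi$. For $g\in\cS$, let $\nabla_g=\sum g^i\,\p/\p\xi^i$ be the derivative in $\xi$ along $g$. An even series $\varphi\in\cS^1$ can be substituted for $\xi$, and the chain rule holds. In terms of the $f_n$, these two operations are the usual sums over shuffles and over set partitions, so they involve no denominators. For an odd $g$ we have $\nabla_g^2=\nabla_{\nabla_gg}$. This is so in characteristic $2$ as well, since for every $i$ one of $g^i$ and $\p/\p\xi^i$ is odd and has square zero.

Let $R\in\eta+\cS^1$ be the odd series generating a sequence of symmetric brackets. Their Jacobiators are generated by $-\nabla_RR$, the sign coming from the parity of the bracket. Put $Q_R=\p_F+\nabla_R$. Then~\eqref{eqsystem} is the equation $Q_RR=0$. Since $\p_F^2=0$, for any odd $R$ we have
\begin{equation}\label{eqsquare}
Q_R^2=\nabla_{Q_RR}.
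\end{equation}
An \emph{isomorphism} from a system $R$ to a system $R'$ is an even series $\varphi\in\xi+\cS^2$ such that
\begin{equation}\label{eqiso}
Q_R\varphi=R'(x,\varphi).
\end{equation}
At a point with $F(\D)=0$, this is an $L_\infty$-isomorphism of the two sequences of brackets whose linear part is the identity.

\begin{thm}\label{thmsym}
Suppose that $V$ is a projective $\kk$-module or that $\QQ\subset\kk$.
\begin{enumerate}
\item[(a)] A symmetric system exists if and only if $K$ is a subalgebra.
\item[(b)] Any two symmetric systems are isomorphic.
\item[(c)] If $L$ is a Lie superalgebra, the system in \textnormal{(a)} can be taken linear in $\D$. Two linear systems are related by an isomorphism independent of $\D$.
\end{enumerate}
\end{thm}

The proof is an iteration of the kind used by Fedosov~\cite{Fe}. It rests on the Poincar\'e lemma with divided powers, familiar from Tate's resolutions~\cite{Ta}. Put $\delta=\nabla_\eta$, and let $\ev$ be the evaluation at $\xi=\eta=0$.

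\begin{lem}\label{lemh}
If $V$ is free or $\QQ\subset\kk$, there is an odd operator $h$ on $\cS$ such that
\[
\delta h+h\delta=1-\ev,\qquad h^2=0,\qquad h\delta h=h,\qquad h\eta=\xi.
\]
It raises the degree in $\xi$ by one, lowers the degree in $\eta$ by one, and treats $y$ as a parameter.
\end{lem}
\begin{proof}
Let $\QQ\subset\kk$, and let $\iota$ be the derivative in $\eta$ along $\xi$. Then $\iota^2=0$, and $\delta\iota+\iota\delta$ multiplies a term of total degree $m$ in $\xi,\eta$ by $m$. On such a term put $h=\iota/m$ for $m>0$, and $h=0$ for $m=0$.

Let $V$ be free, and order its basis. By evaluation on polynomial algebras, or on their truncations, a function of $x$ expands uniquely in monomials in the coordinates $\eta^i$, with functions of $y$ as coefficients. So it suffices to define $h$ on monomials in the $\xi^i$ and $\eta^i$. The operator $\delta$ matches the non-constant monomials in a single pair $\xi^i,\eta^i$ as follows:
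\[
(\xi^i)^{[m+1]}\mapsto\eta^i(\xi^i)^{[m]}\quad(e_i\text{ even}),\qquad
\xi^i(\eta^i)^m\mapsto(\eta^i)^{m+1}\quad(e_i\text{ odd}).
\]
Let $h$ reverse these arrows and kill their sources, and put $h(1)=0$. Write a general non-constant monomial as $\mu\nu$, where $\mu\ne1$ involves one index and $\nu$ only larger indices, and put $h(\mu\nu)=h(\mu)\nu$. As $\delta$ does not change the set of indices that occur, the terms containing $\delta\nu$ cancel in $(\delta h+h\delta)(\mu\nu)$, leaving $\mu\nu$. The other identities follow at once.

In the polynomial version the expansions obey a finiteness condition: for a given $y$ and a given monomial in $\xi$, they become polynomials when all but finitely many $\eta^i$ are set to zero. The operator $h$ preserves this condition, because a monomial in $\xi$ has finitely many divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsym}]
For $n=0$, equation~\eqref{eqsystem} reads
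\begin{equation}\label{eqzero}
\langle P\D\rangle_\D=PF(\D).
\end{equation}
Taking $\D$ in $K$, we see that $K$ must be a subalgebra. Assume from now on that it is. We first treat the cases covered by Lemma~\ref{lemh}.

\textit{Existence.} For $R\in\eta+\cS^1$ write $Q_R=\delta+N_R$, where $N_R=\p_F+\nabla_{R-\eta}$ preserves every $\cS^n$. Consider the equation
\begin{equation}\label{eqrec}
R=\eta-h(N_RR).
\end{equation}
If two series $R,R'\in\eta+\cS^1$ agree modulo $\cS^n$, then so do $N_RR$ and $N_{R'}R'$. Since $h\cS^n\subset\cS^{n+1}$, iteration from $R=\eta$ converges to the unique solution of~\eqref{eqrec}, and this solution is odd.

Put $E=Q_RR$. As $\delta\eta=0$, we have
\[
hE=-h\delta h(N_RR)+h(N_RR)=0,\qquad \ev E=\ev\,\p_F\eta=PF(y)=0.
\]
Hence $E=h\delta E$. By~\eqref{eqsquare}, $Q_RE=\nabla_ER$, and therefore
\[
E=h(\nabla_ER-N_RE).
\]
If $E\in\cS^n$, the right-hand side lies in $\cS^{n+1}$. So $E=0$, and $R$ is a symmetric system.

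\textit{Uniqueness.} Let $R$ and $R'$ be any two systems. By the same iteration, the equation
\begin{equation}\label{eqrecphi}
\varphi=h\bigl(R'(x,\varphi)-N_R\varphi\bigr)
\end{equation}
has a unique even solution $\varphi\in\cS^1$. The argument of $h$ equals $\eta$ modulo $\cS^1$, so $\varphi\in\xi+\cS^2$. Now put $E=Q_R\varphi-R'(x,\varphi)$. Then $E\in\cS^1$, so $\ev E=0$. Also $hE=0$, by~\eqref{eqrecphi} and $h\delta h=h$. Using $Q_R^2=0$, the chain rule and $\p_FR'=-\nabla_{R'}R'$, we find
\[
Q_RE=-\sum E^i\,\frac{\p R'}{\p\xi^i}(x,\varphi),
\]
the sum being the derivative of $R'$ at $\varphi$ along $E$. Thus the equality $E=h\delta E=h(Q_RE-N_RE)$ again forces $E=0$. This is~\eqref{eqiso}.

\textit{Linearity.} If $F$ is quadratic and $R$ is linear in $x$, then $N_R$ raises the degree in $x$ by one, while $h$ lowers it by one. Hence all iterates of~\eqref{eqrec} are linear in $x$. For linear $R$ and $R'$, all iterates of~\eqref{eqrecphi} starting from $\xi$ are independent of $x$.

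\textit{Projective modules.} Choose $W$ so that $V\oplus W$ is free. Extend $F$ and $P$ to $L\oplus W$ by $F(x+w)=F(x)$ and $P(x+w)=Px+w$, and let $\bar R$ solve~\eqref{eqrec} for these data. Its $W$-component $U$ satisfies $U=w-h(N_{\bar R}U)$. The only solution of this equation is $U=w$, since $\p_Fw=0$. So for $w=0$ the brackets take values in $V$, and their restrictions to $V$ form a system for $(L,P)$.

Given two systems for $(L,P)$, extend them to $V\oplus W$ by precomposing with the projection onto $V$ and adding $w$ to the $0$-ary bracket. Take an isomorphism of the extended systems, put $w=0$, restrict its arguments to $V$ and project its values to $V$. The result satisfies~\eqref{eqiso}, understood in terms of multilinear operations. Both reductions preserve the properties in (c).
\end{proof}

\begin{cor}
Let $K$ be a subalgebra of an $L_\infty$-algebra over any field. Then every solution of $F(\D)=0$ gives symmetric brackets on $V\cong L/K$ which satisfy all the Jacobi identities and have $0$-ary bracket $P\D$.
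\end{cor}

\begin{rem}
The solution of~\eqref{eqrec} is the only system with $hR=\xi$. Indeed, such a system satisfies $R=\delta hR+h\delta R=\eta-h(N_RR)$. Voronov's series $\eta+Pe^{-\ad\xi}y$ has this property, because $h$ kills the terms free of $\eta$. Bandiera's series is $\frac{u}{e^u-1}Pe^{u}x$, where $u=-\ad\xi$. It is linear in $x$ and takes the value $\xi$ at $x=\xi$, so $\iota R=\xi$, and $hR=\xi$ for the rational choice of $h$. Thus~\eqref{eqrec} reproduces both constructions exactly.
\end{rem}

\section{Applications}\label{secappl}

\begin{ex}
Let $B$ be a superalgebra with a unit, not necessarily commutative or associative. In $L=\End B$, let $Pz$ be the left multiplication by $z(1)$. The kernel of $P$ is a subalgebra, while its image $V\cong B$ need not be one. For even $a_i$ put $z_0=\D$ and $z_i=[\Pp z_{i-1},a_i]$. Then $\{a_1,\ldots,a_n\}=z_n(1)=(\Pp z_{n-1})(a_n)$. It follows that $\{a\}=\D a-\D(1)a$ and
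\[
\{\ldots,a,b\}=\{\ldots,ab\}-\{\ldots,a\}\,b-a\,\{\ldots,b\}.
\]
For $\D(1)=0$ these are the operations $\Phi^n_\D$ by which Akman~\cite{Ak} defines differential operators of higher order, for instance on vertex algebras. By Theorem~\ref{thmmain}, for an odd $\D$ their Jacobiators are the operations $\Phi^n_{\D^2}$. If $\D^2=0$, they form a homotopy Loday algebra, with no assumption on the product. For a commutative associative $B$ this is the example of Koszul's brackets in~\cite{V1}.
\end{ex}

\begin{ex}
Let $H$ be a closed $3$-form on a manifold $M$. The multivector fields $\pi(q,p)$, with reversed parity, form an $L_\infty$-algebra whose binary bracket is the Schouten bracket and whose ternary bracket is, up to sign, the contraction of $H_{abc}$ with $\p\pi_1/\p p_a$, $\p\pi_2/\p p_b$ and $\p\pi_3/\p p_c$; see~\cite{FZ}. The bivectors with $F(\pi)=0$ are the $H$-twisted Poisson structures.

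Let $C\subset M$ be a closed submanifold to which $H$ pulls back as zero, and let $K$ consist of the multivector fields vanishing on the conormal bundle of $C$. It is closed under the Schouten bracket. For $\pi\in K$, the derivatives $\p\pi/\p p_a$ with a normal index $a$ vanish on the conormal bundle, so $K$ is closed under the ternary bracket too. Theorem~\ref{thmsym} now assigns to every twisted Poisson structure $\pi$ an $L_\infty$-structure on $L/K=\Gamma(\Lambda NC)$, whose $0$-ary bracket is the normal component of $\pi$.
\end{ex}

\begin{ex}
In~\cite[\S3]{V2} it is asked how to incorporate a $0$-ary bracket for an odd derivation $D$ of a Lie superalgebra $L$. Let $K$ be a subalgebra, and form the semidirect sum $\hat L=L\oplus\kk D\oplus\kk D^2$. To prescribe the $0$-ary brackets $v$ for $D$ and $w$ for $D^2$ is to extend $P$ to $\hat L$ by $D\mapsto v$, $D^2\mapsto w$. Since $(D-v)^2=D^2-Dv+v^2$, the new kernel is a subalgebra if and only if
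\[
(D-\ad v)K\subset K,\qquad w=P(Dv-v^2).
\]
Under the hypotheses of Theorem~\ref{thmsym}, these conditions are therefore necessary and sufficient for a symmetric system on $\hat L$ with the prescribed $0$-ary brackets. For $v=0$ we recover the condition $DK\subset K$ of~\cite{V1,V2}.
\end{ex}

\section{Case of arbitrary modules}\label{secarb}

The hypothesis of Theorem~\ref{thmsym} cannot be dropped, or even weakened to flatness.

\begin{ex}\label{exflat}
Let $\kk=\ZZ$. Divide the odd primes into three infinite sets $S_1,S_2,S_3$. Let $v_1,v_2$ be the standard basis of $\QQ^2$ and put $v_3=v_1+v_2$. Let $W\subset\QQ^2$ be the group generated by all $v_j/p$ with $p\in S_j$, and let $C\subset\QQ$ be the group of fractions with odd square-free denominators. The determinant maps $W\times W$ to $C$. Taking it as the bracket, with $C$ central, we get a purely even torsion-free Lie ring $L=W\oplus C$. Let $P$ be the identity, so that $K=0$.

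Suppose that~\eqref{eqzero} holds, and put $B(z,a)=\p_z\langle a\rangle_\D|_{\D=0}$. Substituting $\D=\sigma z+\tau a$ with odd $\sigma,\tau$, we get
\[
B(z,a)-B(a,z)=[z,a].
\]
Let $\beta$ be the $C$-component of the bilinear map $B$ on $W\times W$. Then $\beta(v_j,v_j)\in p^2C$ for all $p\in S_j$, so $\beta(v_j,v_j)=0$ for $j=1,2,3$. Hence $\beta(v_1,v_2)=-\beta(v_2,v_1)$, and $2\beta(v_1,v_2)=1$. This is impossible in $C$.
\end{ex}

The argument uses only the identity with $n=0$, which does not involve symmetry. So no other choice of brackets, symmetric or not, can remove the term $(P\D)^2$ from~\eqref{eqliejac} in general.

\begin{rem}
The prime $2$ is not special. Suppose that a purely even Lie algebra $L$ with $P=1$ has a symmetric system. The part of the system constant in $\D$ vanishes by parity, so its linear part is again a system. The operators
\[
a_1\cdots a_n\mapsto\sum_I\langle a_I\rangle_z\prod_{j\notin I}a_j,\qquad z\in L,
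\]
then form a representation of $L$ on its symmetric algebra. It is faithful, since $1\mapsto z$. But for every prime $p$, Cohn~\cite{Co} constructed a Lie algebra over a ring of characteristic $p$ that embeds in no associative algebra.
\end{rem}

We now show that, when there is no $0$-ary bracket, the brackets of Definition~\ref{defder} are always symmetric up to coherent homotopy. In the rest of this section we use $\ZZ$-gradings, with differentials of degree $+1$.

Let $\cO$ be a dg operad of free Abelian groups, concentrated in degrees $\le0$, with $\cO(0)=0$ and $\cO(1)=\ZZ$. A \emph{split $\cO$-algebra} is a dg $\cO$-algebra $(L,D)$ with a projector $P$ of degree zero whose kernel $K$ is a dg subalgebra. Write
\[
D=D_0+\theta,\qquad \theta=\Pp DP\colon V\to K.
\]
Then $(K,D_0)$ and $(V,D_0)$ are complexes, and $\theta\colon V[-1]\to K$ is a chain map.

Split algebras are the algebras over a dg operad with the two colours $K$ and $V$. It is generated by $\theta$ and by the components of the operations $\mu\in\cO$ with respect to $L=K\oplus V$. The relations are those of $\cO$, together with the vanishing of all components $K^{\otimes n}\to V$. The differential kills $\theta$ and sends $\mu$ to $\p_{\cO}\mu-[\theta,\mu]$.

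\begin{de}
The \emph{operad of derived operations} $\cN_\cO$ consists of the operations of this two-coloured operad whose inputs and output all have colour $V$. We regard them as operations on $V[-1]$.
\end{de}

Thus $\cN_\cO$ acts on $V[-1]$ for every split $\cO$-algebra over every ring, naturally in the algebra.

\begin{thm}\label{thmoperad}
The operad $\cN_\cO$ is concentrated in degrees $\le0$, and there is an isomorphism of operads $H(\cN_\cO)\cong H(\cO)$. In particular, $\cN_{\Lie}$ is a resolution of the Lie operad over $\ZZ$.
\end{thm}

\begin{proof}
Let $L=K\oplus V$ be the free split algebra on generators $a_1,\ldots,a_n\in V$ of degree $-1$ with $D_0a_i=0$, taken modulo all terms in which a generator is repeated. It is graded by the non-empty subsets $S\subset\{1,\ldots,n\}$, and it is free among the split algebras so graded. The complex $\cN_\cO(n)$ is the component of $V[-1]$ with $S=\{1,\ldots,n\}$, which we call the top component.

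The subgroup $K^{\le0}\oplus V^{\le-1}$ contains the generators and is stable under $\theta$. It is also stable under the components of operations from $\cO$: either all the inputs lie in $K$, and then so does the output, or the output has degree $\le-1$. This proves the first assertion.

Next we describe $L$. We construct complexes $Y\subset X$, graded by subsets, such that $L=\cO(X)$ and $K=\cO(Y)$ are free $\cO$-algebras, with products of overlapping subsets set to zero. For $S=\{i\}$, let $X_S$ have the basis $a_i,Da_i$, and put $Y_S=\ZZ\,Da_i$ and $V_S=\ZZ a_i$.

Let $|S|\ge2$, and suppose that the smaller subsets have been treated. We have
\begin{equation}\label{eqfree}
\cO(X)_S=\bigoplus_{S=S_1\sqcup\dots\sqcup S_m}\cO(m)\otimes X_{S_1}\otimes\dots\otimes X_{S_m},
\end{equation}
where the blocks are ordered by their least elements. The part with $m\ge2$ is already known. It is the direct sum of the corresponding part of $\cO(Y)_S$ and a free graded group. Let $b$ run over a basis of the latter group. Let $X_S=Y_S$ have a basis of new elements $k_b,Dk_b$, with $\deg k_b=\deg b$, and let $V_S$ be spanned by the elements $b-k_b$. Then $\cO(X)_S=\cO(Y)_S\oplus V_S$.

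The split algebra so obtained is the free one. Indeed, given the images of the $a_i$, a morphism $f$ must commute with $D$ and satisfy $f(k_b)=\Pp f(b)$. These rules define $f$ by induction on $|S|$, and the resulting map preserves $K$ and $V$.

Every complex $X_S$ is contractible, so $L$ is acyclic by~\eqref{eqfree}. Hence $\theta\colon V[-1]\to K$, which induces the connecting homomorphism, is a quasi-isomorphism. The complexes $Y_S$ with $|S|\ge2$ are contractible too. By~\eqref{eqfree} for $Y$, the map $\mu\mapsto\mu(\theta a_1,\ldots,\theta a_n)$ is therefore a quasi-isomorphism from $\cO(n)$ to the top component of $K$. We get isomorphisms $c\colon H(\cN_\cO(n))\to H(\cO(n))$, characterized by the equality
\[
\theta\circ\nu=c(\nu)\circ\theta^{\otimes n}
\]
in the cohomology of the two-coloured operad. Permuting the arguments in these equalities, and substituting them into one another, shows that $c$ is a morphism of operads.
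\end{proof}

\begin{cor}\label{corweak}
Let $L$ be a dg Lie algebra over any ring and let $K=\Ker P$ be a dg subalgebra. Then the homotopy Loday structure
\[
\{a\}=PDa,\qquad
\{a_1,\ldots,a_n\}=P[\Pp[\ldots\Pp[\Pp Da_1,a_2],\ldots,a_{n-1}],a_n]
\]
is part of a natural action on $V[-1]$ of a resolution of the Lie operad over $\ZZ$, in which the binary bracket represents the Lie bracket. The same holds for the derived brackets of $\D=0$ in a $\ZZ$-graded $L_\infty$-algebra with $F(0)=0$.
\end{cor}

\begin{proof}
Take $\cO=\Lie$, or the $L_\infty$ operad, which is a resolution of $\Lie$ over $\ZZ$ by~\cite{Fr}. By Theorem~\ref{thmoperad}, $\cN_\cO\to H^0(\cN_\cO)=\Lie$ is a surjective quasi-isomorphism. By~\eqref{eqder}, the brackets of $\D=0$ with $n\ge2$ are sums of composites of $\theta$ and of components of the operations of $L$, so they lie in $\cN_\cO$. They satisfy the homotopy Loday identities there, since the free algebra above is torsion-free and Corollary~\ref{corloday} applies to it after tensoring with $\QQ$. Finally, in the free algebra
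\[
\theta P[\theta a_1,a_2]=[\theta a_1,\theta a_2]-D\Pp[\theta a_1,a_2],
\]
so $c$ takes the binary bracket to the Lie bracket.
\end{proof}

The first of the symmetrizing homotopies is $P[a,b]$. Indeed, for even $a,b\in V$,
\[
\{a,b\}-\{b,a\}=D_0P[a,b]-P[D_0a,b]-P[a,D_0b].
\]
The vanishing of the cohomology of $\cN_{\Lie}$ in negative degrees provides all the higher ones. By the lifting property, every cofibrant resolution of $\Lie$ maps to $\cN_{\Lie}$, and so acts naturally on $V[-1]$. In the same way, taking for $\cO$ the associative operad gives natural $A_\infty$-structures, an analogue asked for in~\cite[\S6]{V1}.

\section{Discussion}\label{secdiscuss}

Theorem~\ref{thmsym} was known in the following cases. For a Lie superalgebra in characteristic zero, existence is due to Voronov~\cite{V1,V2} for an Abelian $V$, to Bandiera~\cite{Ba} for a subalgebra $V$, and to Bordemann~\cite{Bo} for any complement; the last case is also discussed in~\cite{Ba}. Related formulas with Bernoulli numbers were found by Bering~\cite{Be}, Fiorenza and Manetti~\cite{FM} and Getzler~\cite{Ge}. For an ordinary Lie algebra over a field, a linear system is a realization by formal vector fields, with divided powers in positive characteristic, and such realizations classically come from coinduced modules~\cite{Bl}.

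In characteristic zero, a symmetric system is an $L_\infty$-action in the sense of Mehta and Zambon~\cite{MZ}. If moreover $F(0)=0$, one can obtain an $L_\infty$-structure on $V$ by transfer from a homotopy fiber of $K\to L$, as is done in~\cite{Ba} for dg Lie algebras. Theorem~\ref{thmsym} gives the whole family of brackets, with its Jacobiators and its uniqueness, for an $L_\infty$-algebra which may be curved, in every characteristic.

Special cases of~\eqref{eqlie} have occurred before. Chen, Sti\'enon and Xu~\cite{CSX} build a homotopy Leibniz algebra from the covariant derivatives of the Atiyah cocycle of a Lie pair. For a pair of Lie algebras and the connection that vanishes along $V$, their tensors are, up to conventions, the brackets~\eqref{eqlie} with $\D\in K$. For pairs of $L_\infty$-algebras, Chen, Lang and Xiang~\cite{CLX} obtain a Lie bracket on cohomology. If $V$ is a subalgebra, only the outermost $\Pp$ in~\eqref{eqlie} is needed. In this form the brackets were introduced by Peddie~\cite{Pe} for a particular projector on the functions on a symplectic $2$-manifold, together with~\eqref{eqliejac} for $P\D=0$. Uchino~\cite{U1,U2} constructs sh Leibniz algebras by derived brackets without a projector and studies that construction operadically.

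Lie algebras whose symmetry holds only up to homotopy were studied in low degrees by Roytenberg~\cite{Ro} and Dehling~\cite{De}. That $V[-1]$ should carry such a structure is suggested by its interpretation as a homotopy fiber in~\cite{V1,V2,Ba}. Theorem~\ref{thmoperad} realizes the structure by integral formulas. It also shows that, up to homotopy, there are no further closed derived operations.

Two questions remain. Corollary~\ref{corweak} does not cover a non-zero $0$-ary bracket, and Example~\ref{exflat} shows that any extension to that case must modify~\eqref{eqzero}. We also do not have a criterion that decides, for a given pair $(L,K)$ with a non-projective quotient over a ring not containing $\QQ$, whether a symmetric system exists.

\end{document}
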